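\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diam}{diam}

\title{Measuring the Extreme Points of Stable Zonotopes Using the Rank of the Spectral Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stable zonotope is a random convex body obtained by adding countably many segments with heavy-tailed lengths and independent directions. For stability index $0<\alpha<1$ and uniformly distributed directions in $\RR^d$, its extreme points are known to have Hausdorff dimension $(d-1)\alpha$. For $d\geq3$, the critical Hausdorff measure, the correct gauge function, the packing dimension, and the effect of anisotropy have remained open. In this paper, we determine all four for every atomless distribution of directions, however singular. We associate with this distribution an integer $k$, its rank, and prove that the Hausdorff measure of the extreme points in the gauge $r^{k\alpha}(\log\log(1/r))^{k(1-\alpha)}$ is almost surely a positive and finite constant. Hence the Hausdorff and packing dimensions both equal $k\alpha$, and the critical measure vanishes, which proves a conjecture of Kukushkin. For uniform directions, we show that the exact Hausdorff measure is a constant multiple of the Gaussian curvature measure of the body.
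\end{abstract}

\section{Introduction}

Minkowski sums of independent random sets are a basic model in stochastic geometry. If the sizes of the summands are heavy-tailed, the normalized sums converge to stable random convex sets \cite{GineHahn,DPR}, which can be represented by series of LePage type \cite{LePage,DMZ}. The simplest summands are segments, and the resulting body is called a \emph{stable zonotope}. It has two parameters: an index $\alpha\in(0,1)$, which governs the lengths of the segments, and a \emph{spectral measure} $\nu$, which governs their directions. A finite sum of segments is a polytope with finitely many vertices. In the infinite sum, these vertices accumulate on a fractal set, the set of extreme points, and it is natural to ask how large this set is.

In the plane, the segments can be ordered by their angle, and the question is closely related to the size of the range of a stable subordinator, whose exact Hausdorff measure was found by Taylor and Wendel \cite{TaylorWendel}. No such order exists in higher dimensions. Kukushkin \cite{Kukushkin} recently showed that, for the uniform spectral measure in $\RR^d$, the extreme points have Hausdorff dimension $(d-1)\alpha$. He also raised several problems \cite[Sec.~7]{Kukushkin}. The first is to identify the assumptions that are needed when the spectral measure is anisotropic. The second is the conjecture that the Hausdorff measure in dimension $(d-1)\alpha$ is zero for $d\geq3$, together with the determination of the correct gauge function. A further problem is to find the packing dimension.

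Anisotropy is difficult because the spectral measure may be singular. It could, for instance, live on a Cantor subset of a curve. The angle between two normal vectors then says little about the distance between the corresponding extreme points, so coverings of the sphere by small caps are of no use. Our approach is to measure the distance between two normals by the spectral mass that separates them. It turns out that the fine structure of an atomless spectral measure has no influence on the gauge function. All that matters is how economically the measure can be covered by linear subspaces.

Section \ref{sec:prelim} defines the model and states the known results that we use. In Section \ref{sec:char}, we describe the extreme points by sequences of signs and by a random field. In Section \ref{sec:rank}, we introduce the rank $k$ of a spectral measure and evaluate it in the isotropic case and in several anisotropic cases.

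Section \ref{sec:size} contains our main results. We show that $r^{k\alpha}(\log\log(1/r))^{k(1-\alpha)}$ is the exact gauge for every atomless spectral measure, and that the corresponding measure of the extreme points is not random. This proves the conjecture and gives the Hausdorff and packing dimensions. In the isotropic case, we also identify the measure itself. The proofs of the lemmas are collected in the appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Stable zonotopes}

Fix $d\geq2$, $\alpha\in(0,1)$, and a Borel probability measure $\nu$ on the unit sphere $\Sph\subset\RR^d$. Unless stated otherwise, $\nu$ has no atoms. We regard $\nu$ as a measure on $\RR^d$ when we evaluate it on subspaces. The letters $c$ and $C$ denote positive deterministic constants, which may depend on $d$, $\alpha$, and $\nu$, and may change from line to line.

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process, let $\eps_1,\eps_2,\ldots$ be an independent i.i.d.\ sequence with law $\nu$, and put $\gamma_j=\Gamma_j^{-1/\alpha}$. The pairs $(\gamma_j,\eps_j)$ form a Poisson process $\Pi$ with intensity $\alpha\gamma^{-1-\alpha}d\gamma\,\nu(de)$, and $\sum_j\gamma_j<\infty$ almost surely. The stable zonotope is the compact convex set\footnote{Using the symmetric segments $[-\eps_j,\eps_j]$ only dilates $Z$ by the factor two and translates it.}
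\begin{equation}
Z=\sum_{j\geq1}\gamma_j[0,\eps_j]=\Big\{\sum_{j\geq1}t_j\gamma_j\eps_j:\ 0\leq t_j\leq1\Big\},
\end{equation}
and $\Ext$ denotes the set of its extreme points.

For a Borel set $A\subset\Sph$, let $S(A)=\sum_j\gamma_j\ind\{\eps_j\in A\}$. These variables are independent for disjoint sets, and $S(A)$ has the law of $\tau(\nu(A))$, where $\tau$ is the subordinator with
\begin{equation}
E[e^{-\lambda\tau(t)}]=\exp\big(-\Gamma(1-\alpha)\,t\lambda^{\alpha}\big).
\end{equation}
In particular, $\tau(t)$ has the law of $t^{1/\alpha}\tau(1)$. For all $t,x>0$, we have
\begin{align}
P(\tau(t)\leq x)&\leq\exp\big(-(tx^{-\alpha}/2)^{1/(1-\alpha)}\big),\label{eq:tail1}\\
P(\tau(1)\leq x)&\geq\tfrac12\exp\big(-Cx^{-\alpha/(1-\alpha)}\big),\label{eq:tail2}\\
P(\tau(1)>x)&\leq Cx^{-\alpha}.\label{eq:tail3}
\end{align}
Indeed, \eqref{eq:tail1} is Chernoff's bound with $\lambda^{1-\alpha}=t/(2x)$, combined with $\Gamma(1-\alpha)\geq1$. For \eqref{eq:tail2}, choose $h$ with $\alpha h^{1-\alpha}/(1-\alpha)=x/2$. With probability $\exp(-h^{-\alpha})$ no jump exceeds $h$. The sum of the smaller jumps is independent of this event and has mean $x/2$, so it is at most $x$ with probability at least $1/2$. Finally, \eqref{eq:tail3} is Markov's inequality for $1-e^{-\tau(1)/x}$.

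\subsection{Hausdorff measures}

A gauge is a function $\varphi$ that is continuous and increasing near zero, with $\varphi(0)=0$. The associated Hausdorff measure is
\begin{equation}
\Hm^{\varphi}(K)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\varphi(\diam K_i):\ K\subset\bigcup_iK_i,\ \diam K_i\leq\delta\Big\},
\end{equation}
and we write $\Hm^s$ if $\varphi(r)=r^s$. For compact $K$, one may restrict the infimum to finite open covers. Consequently, $\Hm^{\varphi}$ is a Borel function on the space of compact sets with the Hausdorff metric. We also use the standard fact that the packing dimension and the lower box dimension both lie between the Hausdorff dimension and the upper box dimension \cite{Falconer}.

\subsection{Three known results}
\label{sec:known}

The first result is Rado's theorem on independent representatives \cite{Rado}. If linear subspaces $V_1,\ldots,V_m$ satisfy $\dim\sum_{i\in I}V_i\geq|I|$ for every index set $I$, then there are linearly independent vectors $v_i\in V_i$, $i=1,\ldots,m$.

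The second is Chazelle's theorem on hierarchical cuttings \cite{Chazelle}; see also \cite{Matousek}. For every $N\geq1$, there are constants $\rho>1$ and $C_N$ with the following property. Given $m$ hyperplanes in general position in $\RR^N$ and an integer $n$ with $\rho^n\leq m$, there are families $\Xi_0,\ldots,\Xi_n$ of closed, possibly unbounded, simplices such that each family covers $\RR^N$, $|\Xi_l|\leq C_N\rho^{Nl}$, the interior of each member of $\Xi_l$ meets at most $m\rho^{-l}$ of the hyperplanes, and, for $l\geq1$, each member of $\Xi_l$ lies in a member of $\Xi_{l-1}$.

The third is the Poincar\'e inequality for Poisson processes \cite[Ch.~18]{LastPenrose}. Every bounded measurable function $f$ of $\Pi$ satisfies
\begin{equation}
\label{eq:poincare}
\operatorname{Var}f(\Pi)\leq E\iint\big[f(\Pi\cup\{(\gamma,e)\})-f(\Pi)\big]^2\,\alpha\gamma^{-1-\alpha}d\gamma\,\nu(de).
\end{equation}

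\section{Characterization of the extreme points}
\label{sec:char}

To maximize a linear functional $x\mapsto x\cdot u$ over $Z$, we take the far endpoint of every segment that points into the half-space of $u$. Segments orthogonal to $u$ require a rule for breaking ties. We let $H(u)$ be the set of all $e=(e_1,\ldots,e_d)\in\Sph$ for which the first nonzero entry of $(e\cdot u,e_1,\ldots,e_d)$ is positive, and define the random field
\begin{equation}
F(u)=\sum_{j\geq1}\gamma_j\eps_j\ind\{\eps_j\in H(u)\},\qquad u\in\RR^d.
\end{equation}
If $e\in H(u)\setminus H(v)$, then $e\cdot u\geq0\geq e\cdot v$. This gives the monotonicity relation
\begin{equation}
\label{eq:monotone}
(F(u)-F(v))\cdot(u-v)=\sum_{j\geq1}\gamma_j\,|\eps_j\cdot(u-v)|\,\ind\{\eps_j\in H(u)\triangle H(v)\}.
\end{equation}

A second description records only which endpoints are taken. For $\sigma\in\{0,1\}^{\mathbb N}$, consider the open convex cones
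\begin{equation}
\mathcal C_J(\sigma)=\{u\in\RR^d:\ (2\sigma_j-1)\,\eps_j\cdot u>0\ \text{for all }j\leq J\}.
\end{equation}
Let $\Sigma$ be the compact set of those $\sigma$ for which all these cones are nonempty, and put $x(\sigma)=\sum_j\sigma_j\gamma_j\eps_j$. The following lemma is deterministic and holds for every summable sequence of segments.

\begin{lemma}
\label{lem:coding}
The map $x$ is a homeomorphism from $\Sigma$ onto $\Ext$. All values of $F$ lie in $\Ext$, and $\Ext=\overline{F(O)}$ for every dense set $O\subset\RR^d$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:coding}.
\end{IEEEproof}

The outer unit normals of $Z$ at $x(\sigma)$ are the vectors $u\in\Sph$ with $(2\sigma_j-1)\eps_j\cdot u\geq0$ for all $j$. For a closed set $A\subset\Sph$, let $\Ext(A)$ be the set of extreme points with an outer normal in $A$, so that $\Ext(\Sph)=\Ext$. For each $J$, take the words $(\sigma_1,\ldots,\sigma_J)$ such that $\overline{\mathcal C_J(\sigma)}$ meets $A$, and form the union of the closed balls with centers $\sum_{j\leq J}\sigma_j\gamma_j\eps_j$ and radius $\sum_{j>J}\gamma_j$. By compactness, these finite unions decrease to $\Ext(A)$. Thus $\Ext(A)$ is a random compact set, and its Hausdorff measures are measurable functions of $\Pi$.

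\section{Rank and anisotropy}
\label{sec:rank}

If all segments lie in a subspace $W$, the extreme points are parametrized by the directions in $W$, which have $\dim W-1$ degrees of freedom. If the segments are distributed over several subspaces, we can at most add these numbers. This leads to the following definition.

\begin{definition}
The rank of $\nu$ is
\begin{equation}
\label{eq:rank}
k=k(\nu)=\min\sum_{q=1}^m(\dim W_q-1),
\end{equation}
where the minimum is over all finite families of nonzero linear subspaces with $\nu(W_1\cup\cdots\cup W_m)=1$.
\end{definition}

Since $\nu$ has no atoms, we have $1\leq k\leq d-1$.

\subsection{Measures of full rank}

If $\nu$ is not carried by finitely many hyperplanes, one of the subspaces in \eqref{eq:rank} must be $\RR^d$, so $k=d-1$. This applies to the uniform measure and to every measure with a nonzero absolutely continuous part. It also applies to any atomless measure on a curve that meets each hyperplane in finitely many points, even if the support of the measure has Hausdorff dimension zero. For $d=3$, the rank is two unless $\nu$ is carried by a single great circle.

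\subsection{Measures on unions of subspaces}

Suppose that $\nu$ is a finite mixture of uniform measures on great circles. The plane of each circle must lie in one of the subspaces $W_q$, so \eqref{eq:rank} becomes a minimum over the ways of grouping these planes. Two orthogonal planes in $\RR^4$ give $k=2$, and $Z$ is then a product of two planar bodies. With equal weights, this measure has the same covariance matrix as the uniform measure, so second moments do not determine the rank.

The rank can also be deficient without a product structure. Let $f_1,\ldots,f_5$ be the standard basis of $\RR^5$, and take the three planes spanned by $\{f_1,f_2\}$, $\{f_3,f_4\}$, and $\{f_5,f_1+f_3\}$. They span $\RR^5$ and cannot be divided between two complementary proper subspaces, yet $k=3$.

\subsection{Transversal directions}

The definition of the rank is suited to upper bounds. For lower bounds, we need to find $k$ independent groups of directions that all become orthogonal to the same normal vector.

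\begin{lemma}
\label{lem:rank}
There are subspaces $V_1,\ldots,V_k$ and Borel sets $B_i\subset V_i\cap\Sph$, not necessarily distinct, linearly independent unit vectors $a_1,\ldots,a_k$, and a vector $u_0$ such that, for every $i$,
\begin{enumerate}
\item the restriction $\nu|_{B_i}$ vanishes on all proper subspaces of $V_i$, and its support contains $a_i$;
\item $u_0$ is orthogonal to $a_i$ but not to all of $V_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

\section{Size of the set of extreme points}
\label{sec:size}

In this section, we state our two theorems, compare them with earlier work, and derive them from a sequence of lemmas.

\subsection{Exact Hausdorff measure}

From now on, $k=k(\nu)$ and, for small $r$,
\begin{equation}
\varphi(r)=r^{k\alpha}\big(\log\log(1/r)\big)^{k(1-\alpha)}.
\end{equation}

\begin{theorem}
\label{th:main}
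Let $d\geq2$, $0<\alpha<1$, and let $\nu$ be any atomless spectral measure. There is a deterministic constant $c_*=c_*(\nu,\alpha)\in(0,\infty)$ such that, almost surely,
\begin{equation}
\Hm^{\varphi}(\Ext)=c_*.
\end{equation}
Moreover, the Hausdorff, packing, and box dimensions of $\Ext$ are almost surely equal to $k\alpha$, and $\Hm^{k\alpha}(\Ext)=0$.
\end{theorem}

For the uniform measure, $k=d-1$, and the last assertion is the conjecture in \cite{Kukushkin}. In this case, we can say how the mass $c_*$ is distributed over the boundary. Recall that the normalized Gaussian curvature measure of a convex body assigns to a Borel set $G$ the uniform measure of the outer unit normals at the boundary points in $G$ \cite{Schneider}.

\begin{theorem}
\label{th:iso}
Let $\nu$ be uniform. Almost surely, for all Borel sets $G\subset\RR^d$,
\begin{equation}
\label{eq:curv}
\Hm^{\varphi}(\Ext\cap G)=c_*\,\nu\{u\in\Sph:\ F(u)\in G\}.
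\end{equation}
That is, the restriction of $\Hm^{\varphi}$ to $\Ext$ is $c_*$ times the normalized Gaussian curvature measure of $Z$.
\end{theorem}

The assumption on atoms cannot simply be dropped. Let $\nu$ have masses $2^{-i}$ at points $e^{(1)},e^{(2)},\ldots$, any $d$ of which are linearly independent. Then \eqref{eq:rank} gives $k=d-1$. However, \eqref{eq:tail3} and the Borel--Cantelli lemma show that $S(\{e^{(i)}\})\leq2^{-i/(2\alpha)}$ for all large $i$. For large $m$, the set $\Ext$ therefore lies within distance $C2^{-m/(2\alpha)}$ of the $O(m^{d-1})$ vertices of a sum of $m$ segments, and its box dimension is zero.

\subsection{Relationship with previous results}

The closest work is \cite{Kukushkin}, which gives the Hausdorff dimension for the uniform measure and notes that the upper bound extends to measures with a bounded density. Theorem \ref{th:main} needs no density, and our proof does not rely on the results of \cite{Kukushkin}. For $k=1$, the gauge is that of Taylor and Wendel \cite{TaylorWendel}. Exact gauges have also been found for products of ranges of subordinators \cite{Hu} and for multiparameter stable processes \cite{Ehm}. Those models come with a coordinate system in which increments are independent, whereas $F$ in general does not.

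The overall plan of our proof is classical. The lower bound controls the upper density of an occupation measure \cite{RogersTaylor}, and the upper bound covers the set at scales where the field oscillates unusually little \cite{TaylorWendel,Talagrand}. Three ingredients make this plan work for arbitrary $\nu$. We parametrize normals by quantiles of the spectral measure, we bound moments by induction over coordinate slices, and we replace dyadic cubes by Chazelle's cuttings. The expression \eqref{eq:rank} is known in matroid theory as a Dilworth truncation, and Lemma \ref{lem:rank} is a version for measures of Lov\'asz's description of this truncation by a generic hyperplane \cite{Lovasz}.

\subsection{Derivations}

We prove in turn that $\Hm^{\varphi}(\Ext)$ is positive, that it is finite, and that it is not random. The first step rests on a $k$-parameter family of normals with the following two-point estimates.

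\begin{lemma}
\label{lem:chart}
There are a nonempty bounded open box $R\subset\RR^k$ and a deterministic Borel map $y\mapsto u_y$ on $R$ such that $X(y)=F(u_y)$ satisfies, for all $y\neq z$ and $r>0$,
\begin{align}
P(|X(y)-X(z)|\leq r)&\leq C\prod_{i=1}^k\min\{1,\ r|y_i-z_i|^{-1/\alpha}\},\label{eq:two1}\\
P(|X(y)-X(z)|\leq r)&\leq\exp\big(-c\,(|y_\iota-z_\iota|\,r^{-\alpha})^{1/(1-\alpha)}\big).\label{eq:two2}
\end{align}
Here $\iota=\iota(y,z)$ is a deterministic index, Borel in $(y,z)$, with $y_\iota\neq z_\iota$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:chart}.
\end{IEEEproof}

The first estimate gives polynomial decay in all coordinates, and the second gives very fast decay in one coordinate, which we cannot choose. Together, they control all moments of the occupation volume
\begin{equation}
T(y,r)=\int_R\ind\{|X(z)-X(y)|\leq r\}\,dz.
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

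\begin{lemma}
\label{lem:moments}
For all $y\in R$, $r>0$, and real $p\geq1$, we have $\|T(y,r)\|_p\leq C\,(r^{\alpha}p^{1-\alpha})^k$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:moments}.
\end{IEEEproof}

Markov's inequality with $p=\log\log(1/r)$ now gives $P(T(y,r)>e^2C\varphi(r))\leq(\log(1/r))^{-2}$ for small $r$, which is summable along $r=2^{-n}$. We apply the Borel--Cantelli lemma, the monotonicity of $T$ in $r$, and Fubini's theorem. They yield a constant $C_1$ such that, almost surely, the sets
\begin{equation}
R_n=\{y\in R:\ T(y,r)\leq C_1\varphi(r)\ \text{for all }0<r\leq2^{-n}\}
\end{equation}
increase to $R$ up to a null set. If $K$ has diameter at most $2^{-n}$ and meets $X(R_n)$, then $X^{-1}(K)$ has outer Lebesgue measure at most $C_1\varphi(\diam K)$. Since $X(R_n)\subset\Ext$, every cover of $\Ext$ by sets of diameter at most $2^{-n}$ has $\varphi$-sum at least $|R_n|/C_1$, where $|\cdot|$ denotes Lebesgue measure. Therefore,
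\begin{equation}
\label{eq:lower}
\Hm^{\varphi}(\Ext)\geq|R|/C_1>0\quad\text{almost surely}.
\end{equation}

We turn to the upper bound. For an open convex set $U\subset\RR^d$, let
\begin{equation}
\cut(U)=\{e\in\Sph:\ e^{\perp}\cap U\neq\emptyset\}.
\end{equation}
If $u,v\in U$, then $H(u)\triangle H(v)\subset\cut(U)$, and so
\begin{equation}
\label{eq:diam}
\diam F(U)\leq S(\cut(U)).
\end{equation}
We thus need few sets $U$, each of which is cut by little spectral mass.

\begin{lemma}
\label{lem:tree}
For every $n$, there are deterministic finite indexed families $\mathcal U_0,\ldots,\mathcal U_n$ of nonempty open convex subsets of $\RR^d$ such that
\begin{enumerate}
\item $|\mathcal U_l|\leq C2^{kl}$, with $C$ independent of $n$, and $\nu(\cut(U))\leq2^{-l}$ for $U\in\mathcal U_l$;
\item for $l\geq1$, each $U\in\mathcal U_l$ has a designated parent in $\mathcal U_{l-1}$ that contains it;
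\item the union of the members of $\mathcal U_n$ is dense in $\RR^d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:tree}.
\end{IEEEproof}

We call this a hierarchy of depth $n$. The members of $\mathcal U_l$ are the cells of level $l$, those of $\mathcal U_n$ are the leaves, and every cell counts as one of its own ancestors.

\begin{lemma}
\label{lem:cover}
The upper box dimension of $\Ext$ is almost surely at most $k\alpha$. Furthermore, for every large $n$, one can select a random family $\mathcal S_n$ of cells of level at least $n$ in a hierarchy of depth $2n$, and random costs $\Lambda_U$, with the following properties. Every leaf has an ancestor in $\mathcal S_n$. For $U\in\mathcal S_n$, the set $\overline{F(U)}$ has a cover by sets of diameter at most $C2^{-n/\alpha}$ whose $\varphi$-sum is at most $\Lambda_U$. Finally,
\begin{equation}
\label{eq:cost}
E\Big[\sum_{U\in\mathcal S_n}\Lambda_U\Big]\leq C.
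\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:cover}.
\end{IEEEproof}

By Lemma \ref{lem:coding}, the finitely many sets $\overline{F(U)}$, $U\in\mathcal S_n$, cover $\Ext$. Fatou's lemma and \eqref{eq:cost} then give
\begin{equation}
\label{eq:upper}
E[\Hm^{\varphi}(\Ext)]\leq C.
\end{equation}

For the last step, we examine the effect of adding one segment $\gamma[0,e]$ to $Z$. Let $\Sigma_+(e)$ be the set of $\sigma\in\Sigma$ such that every cone $\mathcal C_J(\sigma)$ contains a vector $u$ with $e\cdot u>0$, and define $\Sigma_-(e)$ with the opposite sign. These sets are closed, and their union is $\Sigma$ because the cones are open and nested. Lemma \ref{lem:coding}, applied to the enlarged family of segments, shows that the extreme points of $Z+\gamma[0,e]$ form the disjoint union
\begin{equation}
\label{eq:add}
x(\Sigma_-(e))\ \cup\ \big(\gamma e+x(\Sigma_+(e))\big).
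\end{equation}
Thus one part of $\Ext$ is translated, and only the points of $x(\Sigma_-(e)\cap\Sigma_+(e))$ are duplicated.

\begin{lemma}
\label{lem:overlap}
Almost surely, $\Hm^{\varphi}\big(x(\Sigma_-(e)\cap\Sigma_+(e))\big)=0$ for $\nu$-almost every $e$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:overlap}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:add} and Lemma \ref{lem:overlap}, the right-hand side of \eqref{eq:poincare} is zero for $f=\arctan\Hm^{\varphi}(\Ext)$. Hence $\Hm^{\varphi}(\Ext)$ is almost surely constant, and the constant is positive and finite by \eqref{eq:lower} and \eqref{eq:upper}. Since $r^{k\alpha}/\varphi(r)\to0$, finiteness implies $\Hm^{k\alpha}(\Ext)=0$. Since $\varphi(r)/r^s\to0$ for every $s<k\alpha$, positivity implies that the Hausdorff dimension is at least $k\alpha$. The bound on the upper box dimension in Lemma \ref{lem:cover} completes the proof.
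\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:iso}]
The directions $\eps_j$ are almost surely dense in $\Sph$, so any two distinct unit vectors are strictly separated by some hyperplane $\eps_j^{\perp}$. Each extreme point therefore has a unique outer unit normal, which depends continuously on the point by compactness. Let $\mu$ be the image of $\Hm^{\varphi}|_{\Ext}$ under this normal map, so that $\mu(A)=\Hm^{\varphi}(\Ext(A))$ for closed $A$.

An outer normal of $Z+\gamma[0,e]$ at a point in \eqref{eq:add} is also an outer normal of $Z$ at the corresponding point $x(\sigma)$. Thus adding a segment preserves the normals, and by Lemma \ref{lem:overlap} it preserves $\mu(A)$ for almost every $e$. By \eqref{eq:poincare}, $\mu(A)$ is almost surely constant. We apply this to a countable family of closed sets that contains $\Sph$, is stable under finite intersections, and generates the Borel sets. It follows that $\mu$ is almost surely equal to a deterministic measure. As the law of $Z$ is rotation invariant, so is this measure, and hence $\mu=c_*\nu$.

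In particular, $\mu(\bigcup_j\eps_j^{\perp})=0$. For $u$ outside this union, $F(u)$ is the only point of $Z$ with outer normal $u$. Hence $\Hm^{\varphi}|_{\Ext}$ is the image of $\mu$ under $F$, which is \eqref{eq:curv}, and the image of $\nu$ under $F$ is the normalized Gaussian curvature measure.
\end{IEEEproof}

\section{Conclusions}

We have determined the exact Hausdorff gauge for the extreme points of a stable zonotope in every dimension and for every atomless spectral measure. The spectral measure enters the gauge only through its rank. In particular, an atomless measure gives the isotropic dimension $(d-1)\alpha$ if and only if its rank is $d-1$.

Two questions are not settled here. First, when there are infinitely many atoms, the rank alone no longer determines the dimension, and a formula would have to involve their masses. Second, we have not evaluated the constant $c_*$ or studied finer properties such as the packing measure of $\Ext$ and the multifractal spectrum of $F$.

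\appendices

\section{Proof of Lemma \ref{lem:coding}}
\label{app:coding}

Let $\sigma\in\Sigma$, and suppose that $x(\sigma)=\sum_jt_j\gamma_j\eps_j$ with $t_j\in[0,1]$. Writing $\eps_j'=(2\sigma_j-1)\eps_j$, we obtain
\begin{equation}
\sum_j\gamma_j|\sigma_j-t_j|\,\eps_j'=0.
\end{equation}
If $t\neq\sigma$, the origin is a countable convex combination of the $\eps_j'$. In finite dimension, it is then also a finite convex combination of them, which contradicts $\mathcal C_J(\sigma)\neq\emptyset$ for large $J$. So the representation of $x(\sigma)$ is unique, and $x$ is injective on $\Sigma$. If $x(\sigma)$ is the midpoint of two points of $Z$, the average of their coefficient sequences must be $\sigma$, so both sequences equal $\sigma$. Hence $x(\Sigma)\subset\Ext$. Since $x$ is continuous and $\Sigma$ is compact, $x$ is a homeomorphism onto its compact image.

Given $u$, put $\sigma_j=\ind\{\eps_j\in H(u)\}$. For each $J$, the vector $u+(\delta,\delta^2,\ldots,\delta^d)$ lies in $\mathcal C_J(\sigma)$ if $\delta>0$ is small. Thus $F(u)\in x(\Sigma)$, and $\overline{F(O)}\subset x(\Sigma)\subset\Ext$.

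Finally, $F(u)$ maximizes the scalar product with $u$ over $Z$. The convex hull of the compact set $\overline{F(O)}$ therefore has the same support function as $Z$ on $O$, and by continuity everywhere. So this hull is $Z$, which forces $\Ext\subset\overline{F(O)}$.

\section{Proof of Lemma \ref{lem:rank}}
\label{app:rank}

We first decompose $\nu$, which vanishes on all lines. If a finite measure vanishes on all subspaces of dimension less than $s$, then distinct $s$-dimensional subspaces overlap in null sets, so only countably many of them have positive mass. We split off these subspaces successively for $s=2,\ldots,d$. This produces a countable family $\mathcal V$ of subspaces of dimension at least two, and Borel sets $B_V\subset V\cap\Sph$ whose union carries $\nu$, such that $\nu_V=\nu|_{B_V}$ is nonzero and vanishes on all proper subspaces of $V$.

For a list $V_1,\ldots,V_m$ of members of $\mathcal V$, with repetitions allowed, write $V_I=\sum_{i\in I}V_i$. Call the list admissible if
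\begin{equation}
\label{eq:admissible}
\dim V_I\geq|I|+1\quad\text{for every nonempty }I\subset\{1,\ldots,m\}.
\end{equation}
Admissible lists have length at most $d-1$, so we may fix one of maximal length $m$. Call a nonempty set $I$ tight if \eqref{eq:admissible} is an equality. If two tight sets $I$ and $I'$ intersect, then
\begin{equation}
\dim V_{I\cup I'}\leq\dim V_I+\dim V_{I'}-\dim V_{I\cap I'}\leq|I\cup I'|+1,
\end{equation}
so their union is tight. The maximal tight sets $I_q$ are therefore disjoint.

Let $V\in\mathcal V$. Appending $V$ destroys admissibility, so $\dim(V+V_I)\leq|I|+1$ for some $I$, which is nonempty because $\dim V\geq2$. By \eqref{eq:admissible}, $I$ is tight and $V\subset V_I$. Thus the subspaces $V_{I_q}$ together carry $\nu$, and
\begin{equation}
k\leq\sum_q(\dim V_{I_q}-1)=\sum_q|I_q|\leq m.
\end{equation}
We keep the first $k$ members of the list and put $B_i=B_{V_i}$.

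For each $i$, the list $V_1,\ldots,V_k,V_i$ satisfies the hypothesis of Rado's theorem by \eqref{eq:admissible}. Hence there is $v_i\in V_i$ such that the multilinear map
\begin{equation}
(a_1,\ldots,a_k)\mapsto a_1\wedge\cdots\wedge a_k\wedge v_i
\end{equation}
is not identically zero on $V_1\times\cdots\times V_k$. The values of $a_1$ for which it vanishes identically in the other variables form a proper subspace of $V_1$, which is $\nu_{V_1}$-null. Repeating this for $a_2,\ldots,a_k$, we find that the map is nonzero almost everywhere with respect to $\nu_{V_1}\otimes\cdots\otimes\nu_{V_k}$.

We can thus choose $a_i$ in the support of $\nu_{V_i}$ such that all $k$ maps are nonzero. The $a_i$ are then independent, and their span $L$ contains none of the $V_i$. So each $L^{\perp}\cap V_i^{\perp}$ is a proper subspace of $L^{\perp}$, and we choose $u_0\in L^{\perp}$ outside all of them.

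\section{Proof of Lemma \ref{lem:chart}}
\label{app:chart}

\subsection{Construction of the normals}

Take the objects in Lemma \ref{lem:rank}, choose vectors $b_1,\ldots,b_k$ with $a_i\cdot b_l=\delta_{il}$, and put $\beta=\sum_l|b_l|$. Define
\begin{equation}
u(t)=u_0+\sum_{l=1}^kt_lb_l,\qquad t\in Q=[-\eta,\eta]^k,
\end{equation}
where $\eta>0$ is so small that $u(t)\notin V_i^{\perp}$ for all $t\in Q$ and all $i$. Let $A_i$ be the set of $e\in B_i$ with
\begin{equation}
\label{eq:Ai}
|e\cdot u_0|<\eta/4,\qquad\sum_{l=1}^k|e\cdot b_l-\delta_{il}|<1/4.
\end{equation}
The sets $A_i$ are disjoint. They have positive measure, because \eqref{eq:Ai} defines a neighborhood of $a_i$, and
\begin{equation}
\label{eq:noatom}
\nu(A_i\cap u(t)^{\perp})=0\quad\text{for all }t\in Q.
\end{equation}
We put $R=\prod_i(0,\nu(A_i))$.

For $e\in A_i$, we have $e\cdot b_i>3/4$ and $e\cdot u(t)=(e\cdot b_i)(t_i-\ell_e(t))$, where
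\begin{equation}
\ell_e(t)=-\frac{1}{e\cdot b_i}\Big(e\cdot u_0+\sum_{l\neq i}t_l\,e\cdot b_l\Big).
\end{equation}
By \eqref{eq:Ai}, $|\ell_e|\leq2\eta/3$ on $Q$, and $\ell_e$ is $1/3$-Lipschitz for the maximum norm. For $0<s<\nu(A_i)$, define the quantile
\begin{equation}
g_i(s,t)=\inf\big\{\xi\in\RR:\ \nu\{e\in A_i:\ell_e(t)\leq\xi\}\geq s\big\}.
\end{equation}
It inherits the bound $2\eta/3$ and the Lipschitz constant $1/3$ in $t$, and it is monotone in $s$. For $y\in R$, the map $t\mapsto(g_i(y_i,t))_{i\leq k}$ is thus a contraction of $Q$. Its fixed point $t(y)$ is a Borel function of $y$, being the limit of the iterates. We set $u_y=u(t(y))$.

The function $\ell_e$ does not depend on $t_i$, so \eqref{eq:noatom} shows that, for each $t\in Q$, the distribution of $\ell_e(t)$ under $\nu|_{A_i}$ has no atoms. It follows that
\begin{equation}
\label{eq:quantile}
\nu(A_i\cap H(u_y))=\nu\{e\in A_i:\ \ell_e(t(y))<t_i(y)\}=y_i.
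\end{equation}
Fix $y\neq z$, and put $D_i=A_i\cap(H(u_y)\triangle H(u_z))$ and $\Delta_i=|y_i-z_i|$. By \eqref{eq:quantile}, $\nu(D_i)\geq\Delta_i$.

\subsection{The polynomial estimate}

We use Esseen's Fourier method for concentration functions \cite{Esseen}. Let $Y\in\RR^k$ have the coordinates $Y_l=b_l\cdot(X(y)-X(z))$, and write $Be=(e\cdot b_l)_{l\leq k}$. The exponential formula for Poisson processes gives
\begin{equation}
|E[e^{\mathrm i\theta\cdot Y}]|=\exp\Big(-c_\alpha\int_{H(u_y)\triangle H(u_z)}|\theta\cdot Be|^{\alpha}\,\nu(de)\Big),
\end{equation}
where $c_\alpha=\alpha\int_0^\infty(1-\cos\gamma)\gamma^{-1-\alpha}d\gamma>0$. Let $\lambda_i$ be the normalized restriction of $\nu$ to $D_i$ if $\Delta_i>0$, and to $A_i$ otherwise. Since the sets $D_i$ are disjoint, Jensen's inequality yields
\begin{equation}
\label{eq:jensen}
|E[e^{\mathrm i\theta\cdot Y}]|\leq\int\prod_{i=1}^k\exp\big(-c_\alpha\Delta_i|\theta\cdot Be^{(i)}|^{\alpha}\big)\,\lambda_1(de^{(1)})\cdots\lambda_k(de^{(k)}).
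\end{equation}
If $|X(y)-X(z)|\leq r$, then $\|Y\|_\infty\leq s$ with $s=\beta r$. On this event, the nonnegative function
\begin{equation}
\prod_{l=1}^k\Big(\frac{\sin(Y_l/2s)}{Y_l/2s}\Big)^2=s^k\int_{\RR^k}e^{\mathrm i\theta\cdot Y}\prod_{l=1}^k(1-s|\theta_l|)_+\,d\theta
\end{equation}
is at least $2^{-k}$. Therefore,
\begin{equation}
P(|X(y)-X(z)|\leq r)\leq(2s)^k\int_{\|\theta\|_\infty\leq1/s}|E[e^{\mathrm i\theta\cdot Y}]|\,d\theta.
\end{equation}
We insert \eqref{eq:jensen} and, for fixed $e^{(1)},\ldots,e^{(k)}$, substitute $\zeta_i=\theta\cdot Be^{(i)}$. By \eqref{eq:Ai}, this linear map differs from the identity by at most $1/4$ in the operator norm of $\ell^\infty$. Its determinant thus has modulus at least $(3/4)^k$, and $|\zeta_i|\leq2/s$. Since
\begin{equation}
s\int_{-2/s}^{2/s}\exp(-c_\alpha\Delta_i|\zeta|^{\alpha})\,d\zeta\leq C\min\{1,\ r\Delta_i^{-1/\alpha}\},
\end{equation}
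we obtain \eqref{eq:two1}.

\subsection{The exponential estimate}

Let $w=t(y)-t(z)$, which is nonzero by \eqref{eq:quantile}, and let $\iota$ be the first index with $|w_\iota|=\|w\|_\infty$. If $y_i=z_i$, then
\begin{equation}
|w_i|=|g_i(y_i,t(y))-g_i(y_i,t(z))|\leq\|w\|_\infty/3.
\end{equation}
Hence $y_\iota\neq z_\iota$. For $e\in A_\iota$, \eqref{eq:Ai} gives $|e\cdot(u_y-u_z)|\geq\frac34\|w\|_\infty$, while $|u_y-u_z|\leq\beta\|w\|_\infty$. Keeping only the terms with $\eps_j\in D_\iota$ in \eqref{eq:monotone}, we find
\begin{equation}
|X(y)-X(z)|\geq\frac{3}{4\beta}\,S(D_\iota).
\end{equation}
Now \eqref{eq:two2} follows from \eqref{eq:tail1} and $\nu(D_\iota)\geq\Delta_\iota$.

\section{Proof of Lemma \ref{lem:moments}}
\label{app:moments}

For $I\subset\{1,\ldots,k\}$, let $T_I(y,r)$ be the $|I|$-dimensional volume of the set of $z\in R$ that agree with $y$ outside $I$ and satisfy $|X(z)-X(y)|\leq r$. An integral over no variables means evaluation, so $T_\emptyset=1$. We prove by induction on $|I|$ that
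\begin{equation}
\label{eq:induction}
\|T_I(y,r)\|_p\leq C\,(r^{\alpha}p^{1-\alpha})^{|I|}\quad\text{for all }y\in R,\ r>0,\ p\geq1.
\end{equation}
The case $|I|=k$ is the lemma. By monotonicity of the norms, it suffices to carry out the induction step for $p\geq2$.

Fix a nonempty $I$, and let $G_z$ be the event $|X(z)-X(y)|\leq r$. If $z\neq y$ agrees with $y$ outside $I$, then $\iota(y,z)\in I$. For $i\in I$ and $s\neq y_i$ in the $i$th side of $R$, put $I'=I\setminus\{i\}$ and
\begin{equation}
M_i(s)=\int\ind\{\iota(y,z)=i\}\,\ind_{G_z}\,dz_{I'},
\end{equation}
where $z$ runs over the points of $R$ that have $z_i=s$ and agree with $y$ outside $I$. Then
\begin{equation}
\label{eq:slices}
T_I(y,r)=\sum_{i\in I}\int M_i(s)\,ds.
\end{equation}
If $G_z$ occurs for a point $z$ of this slice, the triangle inequality gives $M_i(s)\leq T_{I'}(z,2r)$. With $\kappa=(1-\alpha)/3$, H\"older's inequality therefore yields
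\begin{align}
E[M_i(s)^p]&\leq\int\ind\{\iota(y,z)=i\}\,E\big[\ind_{G_z}T_{I'}(z,2r)^{p-1}\big]\,dz_{I'}\nonumber\\
&\leq\int\ind\{\iota(y,z)=i\}\,P(G_z)^{1-\kappa}\,\|T_{I'}(z,2r)\|_{(p-1)/\kappa}^{p-1}\,dz_{I'}.\label{eq:holder}
\end{align}
By the induction hypothesis, the norm in \eqref{eq:holder} is at most $C(r^{\alpha}p^{1-\alpha})^{|I'|}$.

We split $P(G_z)^{1-\kappa}=P(G_z)^{\kappa}P(G_z)^{1-2\kappa}$, and apply \eqref{eq:two2} to the first factor and \eqref{eq:two1} to the second. Since $1-2\kappa>\alpha$, we have
\begin{equation}
\int_{\RR}\min\{1,\ r|\xi|^{-1/\alpha}\}^{1-2\kappa}\,d\xi=Cr^{\alpha}.
\end{equation}
The integral of the second factor over $z_{I'}$ is thus at most $Cr^{\alpha|I'|}\leq C(r^{\alpha}p^{1-\alpha})^{|I'|}$. Taking $p$th roots in \eqref{eq:holder}, we arrive at
\begin{equation}
\|M_i(s)\|_p\leq C\,(r^{\alpha}p^{1-\alpha})^{|I|-1}\exp\Big(-\frac{c}{p}\big(|s-y_i|\,r^{-\alpha}\big)^{1/(1-\alpha)}\Big),
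\end{equation}
with constants independent of $p$. The integral of the exponential over $s\in\RR$ equals $Cr^{\alpha}p^{1-\alpha}$. Minkowski's integral inequality, applied to \eqref{eq:slices}, now proves \eqref{eq:induction}.

\section{Proof of Lemma \ref{lem:tree}}
\label{app:tree}

We first transfer Chazelle's theorem from finite sets to measures. Let $\lambda$ be a probability measure on the unit sphere of $\RR^{N+1}$, $N\geq1$, let $\Phi$ be a facet of the cube $[-1,1]^{N+1}$, and fix a depth $n'$. Interiors are taken in the affine hull of $\Phi$. Choose finite subsets of the sphere, with cardinalities tending to infinity, whose uniform measures $\lambda_m$ converge weakly to $\lambda$. After a small perturbation, their orthogonal complements cut the affine hull of $\Phi$ in hyperplanes in general position.

For each large $m$, take the cuttings $\Xi_0,\ldots,\Xi_{n'}$ from Section \ref{sec:known}, intersect all simplices with $\Phi$, and delete the empty sets. The number of sets is bounded independently of $m$. By the Blaschke selection theorem, we may pass to a subsequence along which the parent relation is fixed and each set converges in the Hausdorff metric. The limits are compact and convex, each lies in its parent, and those of each level cover $\Phi$. We delete the limits with empty interior. The interiors of the remaining sets of each level still have a dense union in $\Phi$.

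Let $K$ be a remaining set of level $l$, and let $K'$ be an open convex set whose closure lies in the interior of $K$. By convexity, $K'$ lies in the interior of the approximating simplex for all large $m$. The hyperplane $e^{\perp}$ meets $K'$ exactly when $v\mapsto e\cdot v$ takes both signs on $K'$, which is an open condition on $e$. Weak convergence therefore gives
\begin{equation}
\lambda\{e:\ e^{\perp}\cap K'\neq\emptyset\}\leq\liminf_m\lambda_m\{e:\ e^{\perp}\cap K'\neq\emptyset\}\leq\rho^{-l}.
\end{equation}
Letting $K'$ increase, we obtain the same bound for the interior of $K$.

We do this for every facet of the cube and take the open cones over these interiors. We then renumber the levels, using the old level $\lceil l/\log_2\rho\rceil$ as the new level $l$, with $n'$ chosen large enough. This gives a hierarchy of depth $n$ in $\RR^{N+1}$ with at most $C2^{Nl}$ cells of level $l$, each cut by $\lambda$-mass at most $2^{-l}$.

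Now let $W_1,\ldots,W_m$ attain the minimum in \eqref{eq:rank}. Lines may be omitted, since $\nu$ has no atoms. Write $\nu$ as a convex combination of probability measures $\nu_q$ carried by $W_q\cap\Sph$, and construct a hierarchy for $\nu_q$ in $W_q$. Let $\pi_q$ be the orthogonal projection onto $W_q$. We define $\mathcal U_l$ to consist of the nonempty sets
\begin{equation}
U=\bigcap_{q=1}^m\pi_q^{-1}(U_q),
\end{equation}
where $U_q$ is a cell of level $l$ in $W_q$. Parents are assigned componentwise. There are at most $C\prod_q2^{(\dim W_q-1)l}=C2^{kl}$ such sets. Their union is a finite intersection of dense open sets, so it is dense. Finally, $e\cdot u=e\cdot\pi_qu$ for $e\in W_q$. Hence $\nu_q(\cut(U))\leq2^{-l}$ for every $q$, and the same bound holds for $\nu$.

\section{Proof of Lemma \ref{lem:cover}}
\label{app:cover}

\subsection{Covering a single cell}

Consider any hierarchy from Lemma \ref{lem:tree}. We enlarge each set $\cut(U)$, $U\in\mathcal U_l$, to a deterministic Borel set $A_U$ with
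\begin{equation}
\nu(A_U)=2^{-l},\qquad A_U\subset A_{U'}\ \text{if $U'$ is the parent of $U$}.
\end{equation}
This can be done level by level, starting with $A_U=\Sph$ at level zero, because $\cut(U)\subset\cut(U')\subset A_{U'}$ and $\nu$ has no atoms. Along every chain of ancestors $U_0\supset U_1\supset\cdots\supset U_l$, the variables $S(A_{U_0}),\ldots,S(A_{U_l})$ then have the same joint law as $\tau(1),\tau(1/2),\ldots,\tau(2^{-l})$.

Let $U$ have level $l$, and put $r=2^{-l/\alpha}$. Among the segments with direction in $A_U$, let $M$ be the number of those longer than $r$, and let $S'$ be the total length of the others. The segments with direction outside $A_U$ contribute a constant to $F$ on $U$. So $\overline{F(U)}$ lies in $2^M$ closed balls of radius $S'$, and it can be covered by at most
\begin{equation}
N_U=C\,2^M(1+S'/r)^d
\end{equation}
sets of diameter at most $r$. Here $M$ is Poisson with mean one. The independent variable $S'/r$ is the sum of a Poisson process on $(0,1]$ with intensity $\alpha\gamma^{-1-\alpha}d\gamma$, and it has all moments. Thus
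\begin{equation}
\label{eq:NU}
E[N_U^2]\leq C.
\end{equation}
Summing over the leaves of a hierarchy of depth $n$ and using Lemma \ref{lem:coding}, we cover $\Ext$ by sets of diameter at most $2^{-n/\alpha}$ whose expected number is at most $C2^{kn}$. By the Borel--Cantelli lemma, this number is eventually at most $n^22^{kn}$. This proves the bound on the box dimension.

\subsection{Finding a favorable level}

Put $r_l=K2^{-l/\alpha}(\log l)^{-(1-\alpha)/\alpha}$. By \eqref{eq:tail2} and scaling, we can fix the constant $K$ so large that
\begin{equation}
\label{eq:favorable}
P(\tau(2^{-l})\leq r_l/2)\geq\tfrac12\,l^{-1/4}\quad\text{for all }l\geq2.
\end{equation}
For large $l$, we have $\varphi(r_l)\leq C2^{-kl}$. We claim that
\begin{equation}
\label{eq:qn}
q_n:=P\big(\tau(2^{-l})>r_l\ \text{for all }n\leq l\leq2n\big)\leq C\exp(-cn^{1/4}).
\end{equation}
Let $h=\lfloor\sqrt n\rfloor$ and $l_i=n+ih$ for $0\leq i\leq h$. The increments $\tau(2^{-l_i})-\tau(2^{-l_{i+1}})$, $0\leq i<h$, are independent. By \eqref{eq:favorable}, each is at most $r_{l_i}/2$ with probability at least $\frac12(2n)^{-1/4}$. By \eqref{eq:tail3},
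\begin{equation}
P\big(\tau(2^{-l_{i+1}})>r_{l_i}/2\big)\leq C2^{-h}\log n.
\end{equation}
Hence $q_n\leq\exp(-\frac12h(2n)^{-1/4})+Ch2^{-h}\log n$, which gives \eqref{eq:qn}.

\subsection{The cover}

Take a hierarchy of depth $2n$. Call a cell $U$ of level $l\geq n$ favorable if $S(A_U)\leq r_l$. The family $\mathcal S_n$ consists of two kinds of cells.

The first kind are the favorable cells with no other favorable ancestor. By \eqref{eq:diam}, we may cover $\overline{F(U)}$ by itself and set $\Lambda_U=\varphi(r_l)$. All cells of level $l$ have the same probability $p_l$ of being of this kind, namely the probability that $l$ is the first integer in $[n,2n]$ with $\tau(2^{-l})\leq r_l$. Since $\sum_lp_l\leq1$, the expected total cost is at most
\begin{equation}
\sum_{l=n}^{2n}|\mathcal U_l|\,p_l\,\varphi(r_l)\leq C\sum_{l=n}^{2n}p_l\leq C.
\end{equation}

The second kind are the leaves with no favorable ancestor, for which we set $\Lambda_U=N_U\,\varphi(2^{-2n/\alpha})$. A given leaf is of this kind with probability $q_n$. By \eqref{eq:NU} and the Cauchy--Schwarz inequality, the expected total cost is at most
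\begin{equation}
C\,2^{2kn}q_n^{1/2}\varphi(2^{-2n/\alpha})\leq C\,q_n^{1/2}(\log n)^{k},
\end{equation}
which tends to zero by \eqref{eq:qn}. Every leaf has an ancestor of one of the two kinds, and all covering sets have diameter at most $C2^{-n/\alpha}$. This proves the lemma.

\section{Proof of Lemma \ref{lem:overlap}}
\label{app:overlap}

Consider the hierarchies in Lemma \ref{lem:cover} for all large $n$. The boundary of an open convex set contains a relatively open piece of at most countably many hyperplanes. Since there are countably many cells and $\nu$ has no atoms, $\nu$-almost every $e$ is such that no cell boundary contains a relatively open piece of $e^{\perp}$. Fix such an $e$. In each hierarchy, the closures of the finitely many leaves cover $\RR^d$, and their boundaries are nowhere dense in $e^{\perp}$. Hence the leaves cover a dense subset of $e^{\perp}$.

Let $\sigma\in\Sigma_-(e)\cap\Sigma_+(e)$, and fix $n$. Each open convex cone $\mathcal C_J(\sigma)$ contains points on both sides of $e^{\perp}$, so it contains a relatively open piece of $e^{\perp}$. It therefore meets $U\cap e^{\perp}$ for some leaf $U$. Because the cones are nested and there are finitely many leaves, one leaf $U$ works for all $J$. For $u\in\mathcal C_J(\sigma)\cap U$, we have $|F(u)-x(\sigma)|\leq\sum_{j>J}\gamma_j$. Consequently,
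\begin{equation}
x(\sigma)\in\overline{F(U)}\quad\text{and}\quad e\in\cut(U).
\end{equation}
Both relations remain true for the ancestor of $U$ in $\mathcal S_n$. Thus $x(\Sigma_-(e)\cap\Sigma_+(e))$ has a cover by sets of diameter at most $C2^{-n/\alpha}$ whose $\varphi$-sum is at most
\begin{equation}
L_n(e)=\sum_{U\in\mathcal S_n}\Lambda_U\,\ind\{e\in\cut(U)\}.
\end{equation}
All cells in $\mathcal S_n$ have level at least $n$, so \eqref{eq:cost} gives $E\int L_n(e)\,\nu(de)\leq C2^{-n}$. This is summable in $n$. Almost surely, therefore, $L_n(e)\to0$ for $\nu$-almost every $e$, and the lemma follows.

\end{document}
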